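# Equipartition of a measure by a rigid fan: quadratically many cones in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasev proved that, for prime powers $d$, certain symmetric fans of $2d$ cones can be moved rigidly so as to equipartition any absolutely continuous measure in $\mathbb R^d$. In every dimension we construct a fan with this property that consists of $(\frac12-o(1))d^2$ convex cones, permuted transitively by a finite group. The constant $\frac12$ is optimal. We also obtain quadratically many cones for fans with no common ray, including the cones over the facets of certain facet-transitive polytopes.

## 1. Introduction

A *measure* is an absolutely continuous probability measure. A *fan* in a Euclidean space is a finite family of closed cones with apex $0$ and nonempty interiors, which cover the space and have pairwise intersections of Lebesgue measure zero. The cones need not be convex. A fan $(C_1,\dots,C_N)$ in $\mathbb R^d$ is

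* *universal* if for every measure $\mu$ there is an orientation-preserving rigid motion $\rho$ with $\mu(\rho C_i)=1/N$ for all $i$;
* *transitive* if it is the orbit of one cone under a finite subgroup of $O(d)$;
* *essential* if $\bigcap_i C_i=\{0\}$.

### Previous results

Let $d=p^k$ be an odd prime power, and let $G=(\mathbb Z_p)^k$ act orthogonally on $\mathbb R^d$, permuting a basis transitively. Karasev [K1] proved that a fan $\{\pm gC\}_{g\in G}$ is universal if the cones $gC$ have a unique common ray. This extends a theorem of Makeev for $d=3$. The companion paper [K2] treats $d=2^k$. These fans are transitive and have $2d$ cones. The standard example consists of the cones over the facets of a cube.

The other universal fans that I know of are also small; see the survey [RS].

* Simplex fans and regular fans of half-hyperplanes [VZ, S1] have $O(d)$ cones.
* Equipartition by $k$ mutually orthogonal hyperplanes requires $2^k-1\le kd$, so it gives at most $O(d\log d)$ cones. See [Mu] for recent work.

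Some results allow the shape of the partition to depend on the measure, and so do not give universal fans. These include Yao–Yao partitions, the $4d-2$ sectors of Bukh, Matoušek and Nivasch [BMN], and Simon's arrangements of complex regular fans [S2].

### New results

**Theorem A.**

1. *Let $p=2h+1\ge5$ be a prime, let $q\le\lfloor h/2\rfloor(h+1)$ be an odd prime, and let $d\ge 2h^2+3h+2$. Then $\mathbb R^d$ has a transitive universal fan of $qp^2$ convex polyhedral cones.*
2. *Consequently, every $\mathbb R^d$ has a transitive universal fan of $d^2/2-O(d^{1.77})$ convex polyhedral cones.*
3. *No universal fan in $\mathbb R^d$ has more than $d(d+1)/2+1$ cones.*

For example, in $\mathbb R^{67}$ Karasev's theorem gives $134$ cones, while $p=q=11$ gives $1331$.

Karasev's theorem has two further features: its fans are essential, and the generating cone can have any shape. Both can be kept at the cost of a constant factor.

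**Theorem B.**

1. *For every $d\ge6144$, $\mathbb R^d$ has an essential transitive universal fan of more than $d^2/72$ convex polyhedral cones.*
2. *For every $s\ge1$ there are a dimension $d<6\cdot2^s$, a finite $2$-group $\Gamma\subset O(d)$, and a subgroup $H$ of index $N=2^{2s+1}>d^2/18$ with the following property. For **every** $H$-invariant cone $C$ such that $(\gamma C)_{\gamma\in\Gamma/H}$ is an essential fan, this fan is universal. One such fan consists of the cones over the $N$ facets of a facet-transitive $d$-polytope.*

For example, $s=3$ gives a polytope in $\mathbb R^{35}$ with $128$ facets. By Theorem A(3), the order $d^2$ is optimal in both parts.

The criterion behind these theorems also strengthens the main theorem of [K1] for its own fans. The common-ray hypothesis of [K1] implies that the fan is essential, so that theorem is contained in the case $\lambda=\frac12$ of the following.

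**Theorem C.** *Let $d=p^k$ be odd, let $G$ act as in Karasev's theorem, and let $\{\pm gC\}_{g\in G}$ be an essential fan of $2d$ cones. For every measure $\mu$ and every $\lambda\in(0,1)$ there is an orientation-preserving motion $\rho$ with $\mu(\rho(gC))=\lambda/d$ and $\mu(\rho(-gC))=(1-\lambda)/d$ for all $g\in G$.*

We do not decide whether the fan of the cube is universal when $d$ is not a prime power.

The relative Euler class method comes from [K1]. The use of Moore (Dickson) determinants is standard in mass partition problems, and appears for products of regular $p$-fans in [S2]. The new ingredients are the fans themselves and two nonvanishing computations on flag manifolds, Lemmas 4 and 5.

## 2. A criterion for $(\mathbb Z_p)^k$-invariant fans

Let $p$ be any prime and let $G\cong(\mathbb Z_p)^k$. Cohomology has coefficients in $\mathbb F_p$.

The ring $H^*(BG)$ is a free module over a polynomial ring $\mathbb F_p[x_1,\dots,x_k]$, where $\deg x_i=1$ for $p=2$ and $\deg x_i=2$ otherwise. The Euler class of a nontrivial irreducible real representation is the nonzero linear form corresponding to its character, up to sign.

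For an orthogonal representation $V$, write $V=V^G\oplus V'$. The Euler class $e(V')$ is a product of nonzero linear forms, so it is nonzero and is not a zero divisor.

Suppose $G\subset O(U)$ with $1\le\dim U\le d$. Let $\mathcal F_j=(C_{j,i})_{i\in I_j}$, $1\le j\le m$, be fans in $U$. Assume that $G$ acts on each $I_j$ and that
$$gC_{j,i}=C_{j,gi},\qquad \bigcap_{j,i}C_{j,i}=\{0\}.$$
Put
$$V=\Big\{z\in\bigoplus_j\mathbb R^{I_j}:\ \sum_i z_{j,i}=0\text{ for each }j\Big\}.$$

For $t\in U$, let $\psi(t)$ be the orthogonal projection to $V$ of the vector $(-\operatorname{dist}(t,C_{j,i}))_{j,i}$. The map $\psi$ is equivariant under all symmetries of the system of fans. If $t\ne0$, then for some $j$ one of these distances is positive and another is zero, so $\psi(t)\ne0$.

When $\dim U^G=\dim V^G$, the restriction $\psi^G:U^G\to V^G$ therefore has a degree at the origin. We take this degree to be $1$ if both spaces are zero.

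The group $G$ acts freely on the Stiefel manifold of linear isometric embeddings $\omega:U\to\mathbb R^d$, by $\omega\mapsto\omega g^{-1}$. Let $X$ be a compact invariant submanifold.

**Proposition 1.** *Suppose $\dim U^G=\dim V^G$ and $\deg\psi^G\not\equiv0\pmod p$. Then there is a unique $\alpha\in H^*(BG)$ with $\alpha\,e(U')=e(V')$.*

*Suppose also that $\alpha$ has nonzero image in $H^*(X/G)$. Let $\mu_1,\dots,\mu_m$ be measures on $\mathbb R^d$, and let $\lambda_{j,i}>0$ be $G$-invariant numbers with $\sum_i\lambda_{j,i}=1$ for each $j$. Then there are $\omega\in X$ and $t\in U$ such that*
$$\mu_j\{y:\omega^*y+t\in C_{j,i}\}=\lambda_{j,i}\qquad\text{for all }j,i.$$

Here $\omega^*$ is the adjoint of $\omega$. The sets in the conclusion are the images of the cylinders $C_{j,i}\times\mathbb R^{d-\dim U}$ under a single isometry.

*Proof.* Let $\tau_U$ and $\tau_V$ be the equivariant Thom classes. By the Thom isomorphism, $\psi^*\tau_V=\beta\tau_U$ for some $\beta\in H^*(BG)$.

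On the fixed subspaces, $\tau_U$ restricts to $e(U')\tau_{U^G}$ and $\tau_V$ restricts to $e(V')\tau_{V^G}$. Hence
$$\beta\,e(U')=(\deg\psi^G)\,e(V').$$
So $\alpha$ exists, is unique, and is a nonzero scalar multiple of $\beta$.

Define $f:X\times U\to V$ by
$$f_{j,i}(\omega,t)=\mu_j\{y:\omega^*y+t\in C_{j,i}\}-\lambda_{j,i}.$$
This map is equivariant. Every boundary point of a cone lies in another cone of the same fan, so the boundaries are null sets. Thus $f$ is continuous by dominated convergence.

The cones have no common nonzero point. By compactness and homogeneity, $\sum_{j,i}\lambda_{j,i}\operatorname{dist}(t,C_{j,i})\ge c|t|$ for some $c>0$. Also, if $\omega^*y+t\in C_{j,i}$, then $\operatorname{dist}(t,C_{j,i})\le\min(|y|,|t|)$. Therefore
$$\langle f(\omega,t),\psi(t)\rangle=-\sum_{j,i}f_{j,i}(\omega,t)\operatorname{dist}(t,C_{j,i})\ \ge\ c|t|-\sum_j\int\min(|y|,|t|)\,d\mu_j(y).$$
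The integrals are $o(|t|)$ as $|t|\to\infty$. So for a large ball $B\subset U$ centered at $0$, the inner product is positive on $X\times\partial B$.

The straight-line homotopy from $f$ to $(\omega,t)\mapsto\psi(t)$ is thus an equivariant homotopy of maps
$$(X\times B,\ X\times\partial B)\to(V,\ V\setminus0).$$
Hence $f^*\tau_V=\beta|_{X/G}\cdot\tau_U$. This is nonzero by the Thom isomorphism for $(X\times B)/G\to X/G$. If $f$ had no zero, $f^*\tau_V$ would vanish. ∎

**Proof of Theorem C.** Take $m=1$, $U=\mathbb R^d$ and $X=SO(d)$. Let $W$ be the reduced regular representation of $G$. Then $U\cong\mathbb R\oplus W$ and $V\cong\mathbb R\oplus W\oplus W$.

The symmetry $-1$ of the fan acts by $-1$ on both fixed lines. So $\psi^G$ is odd and has degree $\pm1$. Thus $\alpha=\pm e(W)$, a nonzero class of degree $d-1$.

By Volovikov's theorem [Vo, Proposition 3], as used in [K1], the map $H^i(BG)\to H^i(SO(d)/G)$ is injective for $i<2(p^k-p^{k-1})$. This range includes $d-1$, so Proposition 1 applies. ∎

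We need two more simple facts. The first is a standard connectivity argument; compare [VZ].

**Lemma 2.** *Suppose $G$ acts simply transitively on the cones of an essential fan $(K_g)_{g\in G}$ in $\mathbb R^a$, where $1\le a<d$ and $|G|\le d+1$. Then every measure on $\mathbb R^d$ is equipartitioned by an isometric copy of $(K_g\times\mathbb R^{d-a})_g$.*

*Proof.* A fixed vector lies in one cone and hence in all of them, so $U^G=0$. Also $V^G=0$. The class $\alpha$ is nonzero and has degree $|G|-1-a\le d-a$.

The full Stiefel manifold $X$ is $(d-a-1)$-connected. So $H^i(BG)\to H^i(X/G)$ is injective for $i\le d-a$, and Proposition 1 applies. ∎

**Lemma 3.** *Let $(K_j)_{j=1}^m$ be a fan in $\mathbb R^a$ that satisfies the conclusion of Lemma 2. Let $\mathcal F_j=(C_{j,i})_{i=1}^r$, $1\le j\le m$, be fans in $\mathbb R^{d-a}$. Suppose that for any measures $\mu_1,\dots,\mu_m$ on $\mathbb R^{d-a}$ there is one isometry $\sigma$ such that $\sigma\mathcal F_j$ equipartitions $\mu_j$ for every $j$. Then every measure on $\mathbb R^d$ is equipartitioned by an isometric copy of the fan $(K_j\times C_{j,i})_{j,i}$.*

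*Proof.* Move $\mu$ so that each $K_j\times\mathbb R^{d-a}$ has mass $1/m$. Let $\mu_j$ be the projection to $\mathbb R^{d-a}$ of the restriction of $m\mu$ to this cylinder. It is absolutely continuous. With the corresponding $\sigma$, every $K_j\times\sigma C_{j,i}$ has mass $1/(mr)$. ∎

The fans in Sections 3 and 4 all have a reflection symmetry. An equipartitioning isometry can therefore always be chosen to preserve orientation.

## 3. Proof of Theorem A(1) and A(2)

### The fan

For $r\ge3$ and $j\in\mathbb Z_r$, let $K^r_j\subset\mathbb C$ be the closed sector between the arguments $2\pi j/r$ and $2\pi(j+1)/r$. Write
$$\mathbb R^d=\mathbb C\oplus(\mathbb C^2)^q\oplus\mathbb R^{d-2-4q},$$
with coordinate $\zeta$ on the first summand and $(z_j,w_j)_{j\in\mathbb Z_q}$ on the second. The last summand is nonzero, because $4q\le2h^2+2h$. Consider the $qp^2$ convex cones
$$\{\zeta\in K^q_j,\ z_j\in K^p_a,\ w_j\in K^p_b\},\qquad j\in\mathbb Z_q,\quad a,b\in\mathbb Z_p.\tag{1}$$

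They form a fan. The group $G=(\mathbb Z_p)^{2q}$ acts on it by rotating the coordinates $z_j,w_j$. A further symmetry rotates $\zeta$ by $2\pi/q$ and cyclically shifts the $q$ copies of $\mathbb C^2$. Together these generate a finite group that is transitive on the cones.

### The obstruction

Lemma 2 applies to the fan $(K^q_j)$ with the group $\mathbb Z_q$. By Lemma 3, it remains to equipartition $q$ measures on $\mathbb R^{d-2}$ simultaneously, the $j$th by the fan
$$\mathcal F_j=(\{z_j\in K^p_a,\ w_j\in K^p_b\})_{a,b}.$$

We apply Proposition 1 with $U=(\mathbb C^2)^q$. These fans have no common nonzero point in $U$, and $U^G=V^G=0$.

Let $x_j,y_j$ be the Euler classes of the coordinate lines $z_j,w_j$. The $j$th summand of $V$ is the reduced regular representation of $(\mathbb Z_p)^2$. Its Euler class is the product of the forms $ax_j+by_j$, one for each pair $\pm(a,b)\ne0$. Each of the $p+1$ lines in $\mathbb F_p^2$ contributes $h$ factors. Up to a nonzero scalar, the product is therefore $\big(x_jy_j(x_j^{p-1}-y_j^{p-1})\big)^h$.

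Dividing by $e(U)=\prod_jx_jy_j$ gives, up to a nonzero scalar,
$$\alpha=\prod_{j}A(x_j,y_j),\qquad A(x,y)=(xy)^{h-1}(x^{2h}-y^{2h})^h.$$

Let $a_0$ be the odd one of the numbers $h-1$ and $h$. Define $\nu$ by
$$2\nu+1=2h^2+2h+a_0.$$
Then $4q<2\nu+1\le d-2$. Let $X$ be the manifold of isometric embeddings of $U$ into a fixed subspace $\mathbb R^{2\nu+1}\subset\mathbb R^{d-2}$.

**Lemma 4.** *The class $\alpha$ is nonzero in $H^*(X/G;\mathbb F_p)$.*

*Proof.* **Step 1: passing to a torus.** Let $T=(S^1)^{2q}\supset G$. The map $X/G\to X/T$ is a tower of circle bundles with Euler classes $px_j$ and $py_j$. These vanish modulo $p$, so by the Gysin sequence $H^*(X/T)\to H^*(X/G)$ is injective.

It therefore suffices to show that $\alpha$ is nonzero after pulling back from $X/T$ to the flag manifold $Y=SO(2\nu+1)/(S^1)^\nu$.

**Step 2: integration on $Y$.** Let $\xi_1,\dots,\xi_\nu$ be the Euler classes of the tautological planes on $Y$. The first $2q$ of them are the classes $x_j,y_j$, listed in consecutive pairs. For an integral homogeneous polynomial $F$ of degree $\nu^2$, the localization formula [AB] gives
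$$\int_YF=\pm\frac{\sum_w\det(w)\,wF}{\prod_i\xi_i\prod_{i<k}(\xi_i^2-\xi_k^2)},$$
where $w$ runs over the signed permutations and the overall sign depends only on the orientation.

For a monomial $F=\prod\xi_i^{c_i}$, the numerator is $2^\nu\det(\xi_i^{c_k})$ if all $c_i$ are odd, and is zero otherwise. So the integral vanishes unless $(c_i)$ is a permutation of $(1,3,\dots,2\nu-1)$. In that case it equals $\pm2^\nu$ times the sign of the permutation.

Let $E$ be the $\mathbb F_p$-space with basis $\varepsilon_1,\varepsilon_3,\dots,\varepsilon_{2\nu-1}$, and put $\varepsilon_c=0$ for every other $c$. Define a linear map on polynomials in $\xi_1,\dots,\xi_{2q}$ by
$$L(\xi_1^{c_1}\cdots\xi_{2q}^{c_{2q}})=\varepsilon_{c_1}\wedge\dots\wedge\varepsilon_{c_{2q}}.$$

If $F$ is homogeneous and $L(F)\ne0$, then $F\ne0$ in $H^*(Y;\mathbb F_p)$. To see this, choose a basis wedge that occurs in $L(F)$. Multiply $F$ by $\prod_{i>2q}\xi_i^{c_i}$, where the $c_i$ are the basis indices missing from that wedge. The integral of the product is $\pm2^\nu$ times the coefficient of the chosen wedge, which is nonzero modulo $p$.

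So it suffices to find a monomial multiple of $\alpha$ on which $L$ is nonzero.

**Step 3: a product of symplectic forms.** Put $a_i=a_0+2i$ for $0\le i<h$. The numbers
$$a_i+2hk\qquad(0\le i<h,\ \ 0\le k\le h)$$
are distinct, odd, and at most $2\nu-1$.

For $0\le i<\lfloor h/2\rfloor$, the polynomial
$$A_i(x,y)=x^{a_{2i}}y^{a_{2i+1}}(x^{2h}-y^{2h})^h$$
is a monomial multiple of $A(x,y)$, since $a_0\ge h-1$. Under the rule $x^ay^b\mapsto\varepsilon_a\wedge\varepsilon_b$ it becomes
$$\Omega_i=\sum_{k=0}^h(-1)^{h-k}\binom hk\,\varepsilon_{a_{2i}+2hk}\wedge\varepsilon_{a_{2i+1}+2h(h-k)}.$$

The $h+1$ terms involve disjoint pairs of basis vectors. Their coefficients are nonzero because $h<p$. Hence $\Omega_i^{h+1}$ is $(h+1)!$ times the wedge of these terms, and it is nonzero because $h+1<p$.

Different forms $\Omega_i$ involve disjoint sets of basis vectors, so
$$\bigwedge_{i<\lfloor h/2\rfloor}\Omega_i^{\,h+1}\ne0.$$
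This product has $\lfloor h/2\rfloor(h+1)\ge q$ factors. Choose $q$ of them, $\Omega_{i(1)},\dots,\Omega_{i(q)}$. Then
$$L\Big(\prod_jA_{i(j)}(x_j,y_j)\Big)=\Omega_{i(1)}\wedge\dots\wedge\Omega_{i(q)}\ne0,$$
and the argument of $L$ is a monomial multiple of $\alpha$. ∎

Thus the fan (1) is universal, which proves A(1).

### Counting the cones

By [BHP], the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. For large $d$, let $p$ be the largest prime at most $\sqrt{2d}-2$. Then
$$2h^2+3h+2=\frac{p^2+p+2}{2}\le d,\qquad p^2=2d-O(d^{0.7625}).$$
Let $q$ be the largest prime at most $\lfloor h/2\rfloor(h+1)=p^2/8-O(p)$. Then $q=d/4-O(d^{0.7625})$, and
$$qp^2=d^2/2-O(d^{1.7625}).$$
For bounded $d$, use two half-spaces. This proves A(2). ∎

## 4. Proof of Theorem B

### A system of blocks

Let $m=2^s$. Regard $J=\{0,\dots,m-1\}$ as the group $(\mathbb Z_2)^s$ under bitwise addition $\oplus$. Choose powers of two $n_0,\dots,n_s\le m$ such that
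$$n_0=m,\qquad n_l\min(n_{l-1},n_l)\ge2^lm\quad(1\le l\le s).\tag{2}$$
Put $n=\sum_ln_l$ and $k_l=m/n_l$.

The *basic choice* is $n_l=2^{\lceil(s+l)/2\rceil}$ for $l\ge1$. It satisfies (2), since $n_1^2\ge2m$, and since $n_{l-1}\le n_l$ and $n_{l-1}n_l=2^{s+l}$ for $l\ge2$. For this choice $n_l=m2^{-\lfloor(s-l)/2\rfloor}$ when $l\ge1$, so $n<5m$.

Index the coordinates of $\mathbb R^n$ by the pairs $u=(l,i)$ with $0\le l\le s$ and $0\le i<n_l$. Call $l=l(u)$ the *level* of $u$. For $j\in J$, define the *block*
$$S_j=\{(l,\lfloor j/k_l\rfloor):0\le l\le s\}.$$
Each block contains one coordinate of each level. Each coordinate of level $l$ lies in $k_l$ blocks.

Let $G=(\mathbb Z_2)^n$ act on $\mathbb R^n$ by sign changes, so that $H^*(BG)=\mathbb F_2[x_u]$. Moore's determinant identity over $\mathbb F_2$ reads
$$D_j:=\prod_{\varnothing\ne R\subset S_j}\ \sum_{u\in R}x_u=\sum_\sigma\prod_{u\in S_j}x_u^{2^{\sigma(u)}},$$
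where $\sigma$ runs over the bijections $S_j\to\{0,\dots,s\}$.

**Lemma 5.** *The polynomial $\alpha=\prod_jD_j\big/\prod_ux_u$ is nonzero in $H^*(O(n)/G;\mathbb F_2)$.*

*Proof.* The space $O(n)/G$ is the complete real flag manifold. Its cohomology is $\mathbb F_2[x_u]$ modulo the elementary symmetric polynomials [Bo]. We use the standard fact that a monomial of top degree $\binom n2$ evaluates to $1$ if its exponents are a permutation of $0,\dots,n-1$, and to $0$ otherwise.

For $u=(l,i)$ put
$$\pi(u)=n_0+\dots+n_{l-1}+i,\qquad b(u)=\pi(u)-(k_l2^l-1).$$
The map $\pi$ is a bijection onto $\{0,\dots,n-1\}$. We claim that
$$\pi(u)<b(v)\quad\text{whenever }u,v\in S_j\text{ and }l(u)<l(v).\tag{3}$$

Since $\pi$ increases with the level, it suffices to treat $l(v)=l$ and $l(u)=l-1$. With $\theta=j/m$,
$$\pi(v)-\pi(u)=\big(n_{l-1}-\lfloor\theta n_{l-1}\rfloor\big)+\lfloor\theta n_l\rfloor\ge\min(n_{l-1},n_l)\ge k_l2^l.$$
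The first inequality holds because both $r-\lfloor\theta r\rfloor$ and $\lfloor\theta r\rfloor$ are nondecreasing in the integer $r$. The second is (2). This proves (3).

In particular $b(v)>0$ at positive levels. At level $0$ we have $k_0=1$, so $b(u)=\pi(u)\ge0$.

Now expand $\alpha\prod_ux_u^{b(u)}$. Its terms correspond to families of bijections $\sigma_j:S_j\to\{0,\dots,s\}$. The exponent of $x_u$ in such a term is
$$c(u)=b(u)-1+\sum_{j:\,u\in S_j}2^{\sigma_j(u)}\ \ge\ b(u).$$

Call $u$ *settled* if $\sigma_j(u)=l(u)$ for every block $S_j$ containing $u$. In that case $c(u)=\pi(u)$. Exactly one term has all coordinates settled. It has top degree and evaluates to $1$.

Conversely, consider a term that evaluates to $1$, so that $c$ is a bijection onto $\{0,\dots,n-1\}$. We show by induction that every coordinate is settled. Suppose that all $u$ with $\pi(u)<r$ are settled, where $0\le r<n$. Let $v$ be the coordinate with $c(v)=r$. Then $\pi(v)\ge r$.

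If $u$ shares a block with $v$ and has lower level, then (3) gives
$$\pi(u)<b(v)\le c(v)=r,$$
so $u$ is settled. Thus in each block containing $v$, the values $0,\dots,l(v)-1$ are taken by other coordinates, and $\sigma_j(v)\ge l(v)$. It follows that
$$r=c(v)\ge\pi(v)\ge r.$$
Equality forces $\pi(v)=r$ and forces $v$ to be settled. This completes the induction.

So exactly one term evaluates to $1$, and $\alpha\ne0$. ∎

### The symmetry group

Let $s\le a\le m-1$. Choose distinct nontrivial characters $\chi_1,\dots,\chi_a:J\to\{\pm1\}$ that generate the dual group. Let $J$ act diagonally on $\mathbb R^a$ through these characters, and put $w_j=(\chi_1(j),\dots,\chi_a(j))$.

An element $c\in J$ also permutes the coordinates of $\mathbb R^n$, by
$$(l,i)\mapsto(l,\ i\oplus\lfloor c/k_l\rfloor).$$
This sends $S_j$ to $S_{j\oplus c}$. We obtain a finite $2$-group $\Gamma=G\rtimes J$ acting on $\mathbb R^a\oplus\mathbb R^n$, where $G$ acts trivially on $\mathbb R^a$. It acts transitively on
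$$I=\{(j,\epsilon):j\in J,\ \epsilon\in\{\pm1\}^{S_j}\},\qquad |I|=2m^2.$$

We use the following observation twice. Suppose that distinct vectors $v_i$ have equal length, span the space and sum to zero. Then
$$P=\{x:\langle x,v_i\rangle\le1\text{ for all }i\}$$
is a polytope with one facet for each $v_i$. The cones over its facets are the Voronoi cones
$$\{x:\langle x,v_i\rangle\ge\langle x,v_k\rangle\text{ for all }k\}.$$
This fan is essential. Indeed, at a common point all the products $\langle x,v_i\rangle$ are equal and sum to zero, so $x=0$.

### Proof of B(1)

Choose $s\ge10$ with $6m\le d<12m$. Start from the basic choice, for which $d-n>m$.

Doubling an entry $n_l<m$ preserves (2) and increases $n$ by at most $m/2$. If all entries are raised to $m$, then $n\ge11m$ and $d-n\le m-1$. So we may double entries one at a time and stop as soon as $a:=d-n\le m-1$. At that point $a\ge m/2\ge s$.

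The vectors $w_j$ are distinct, have equal length, span $\mathbb R^a$ and sum to zero. Let $(K_j)_{j\in J}$ be their Voronoi fan. Consider the cones
$$K_j\times\{y\in\mathbb R^n:\epsilon_uy_u\ge0\text{ for all }u\in S_j\},\qquad(j,\epsilon)\in I.$$
They are convex and polyhedral, they form a fan, and $\Gamma$ permutes them transitively. The fan is essential, because $(K_j)$ is essential and every coordinate lies in some block. It has $2m^2>d^2/72$ cones.

Lemma 2 applies to $(K_j)$. To the $m$ fans of orthants in $U=\mathbb R^n$, apply Proposition 1 with the group $G$ and $X=O(n)$. Here
$$U^G=V^G=0,\qquad e(U)=\prod_ux_u,\qquad e(V)=\prod_jD_j,$$
so Lemma 5 gives the required nonvanishing. By Lemma 3, the fan is universal. ∎

### Proof of B(2)

Use the basic choice and $a=m-1$, so that $d=m-1+n<6m$. Let $H$ be the stabilizer in $\Gamma$ of a point of $I$. A fan as in the statement is an essential fan $(C_i)_{i\in I}$ with $\gamma C_i=C_{\gamma i}$ for all $\gamma\in\Gamma$.

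Apply Proposition 1 to this single fan, with $U=\mathbb R^d$, the group $G$, and $X=\{\mathrm{id}_{\mathbb R^a}\}\times O(n)$.

The $G$-orbits in $I$ are indexed by $J$. So both $U^G=\mathbb R^a$ and $V^G$ are isomorphic to the reduced regular representation $W$ of $J$. The map $\psi^G$ is $J$-equivariant, so in $J$-equivariant cohomology
$$(\psi^G)^*\tau_W=(\deg\psi^G)\,\tau_W.$$
Restricting to the origin gives $e(W)=(\deg\psi^G)\,e(W)$ in $H^*(BJ;\mathbb F_2)$. Since $e(W)\ne0$, the degree is odd.

Finally, $e(U')=\prod_ux_u$ and $e(V')=\prod_jD_j$. By Lemma 5 and Proposition 1, the fan is universal.

For the polytope, let $e_u$ be the coordinate vectors of $\mathbb R^n$ and take
$$v_{j,\epsilon}=\Big(w_j,\ \sum_{u\in S_j}\epsilon_ue_u\Big),\qquad(j,\epsilon)\in I.$$
These vectors are distinct, form one $\Gamma$-orbit, span $\mathbb R^d$ and sum to zero. The observation above gives the required polytope. ∎

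## 5. Proof of Theorem A(3)

This is the usual parameter count; compare [BMN, Mu]. We give a proof that works for arbitrary cones.

Let $M$ be the group of orientation-preserving motions, of dimension $d(d+1)/2$. Let $(C_i)_{i=1}^N$ be a fan with $N-1>\dim M$, and put $V=\{z\in\mathbb R^N:\sum z_i=0\}$.

Let $\varphi$ be the standard Gaussian density. Let $\mathcal B$ be the Banach space of bounded $C^1$ functions on $\mathbb R^d$ with bounded gradient. For $\eta\in\mathcal B$, define $F_\eta:M\to V$ by
$$F_\eta(\rho)_i=\int_{C_i}\big((1+\eta)\varphi\big)(\rho x)\,dx-\frac1N\int_{\mathbb R^d}(1+\eta)\varphi.$$
Differentiation under the integral shows that $F_\eta$ is $C^1$. Since $\dim M<\dim V$, its image has measure zero in $V$.

Fix $\rho_0\in M$. Choose smooth functions $b_i$ with compact support in the interior of $\rho_0C_i$ and with $\int b_i\varphi=1$. There is a compact neighborhood $Q$ of $\rho_0$ such that $\operatorname{supp}b_i\subset\rho C_i$ for all $\rho\in Q$ and all $i$. For $z\in V$ we then have
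$$F_{\eta+\sum z_ib_i}=F_\eta+z\quad\text{on }Q.$$

There are arbitrarily small $z$ with $-z\notin F_\eta(Q)$. So the set of $\eta$ for which $F_\eta$ has no zero on $Q$ is dense in $\mathcal B$. It is also open, because $Q$ is compact.

Countably many such sets $Q$ cover $M$. By Baire's theorem, there is an $\eta$ with $\|\eta\|_\infty<1$ such that $F_\eta$ has no zero on $M$. After normalization, $(1+\eta)\varphi$ is the density of a measure that no motion of the fan equipartitions. ∎
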